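\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{{\bf A short variational proof of the Hassell--Marshall eigenvalue asymptotics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=\Delta+V$ on $\R^d$, where $V$ is bounded and asymptotic to $r^{-2}P(\omega)$. Hassell and Marshall showed that the number of eigenvalues of $L$ below $-E$ is an explicit multiple of $\log(E^{-1})$, up to a bounded remainder. We give a short proof of their theorem, at full strength, which uses quadratic forms and no oscillation theory. The error in the potential is removed by a change of radial variable, at the price of altering the length of an interval by a bounded amount. A second variational argument recovers their theorem that, for an exactly homogeneous tail with one supercritical angular mode, the eigenvalues are asymptotic to a geometric progression.
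\end{abstract}

\section{Introduction}

Let $V$ be a bounded, measurable, real function on $\R^d$, $d\ge2$, which tends to zero at infinity, and let $L=\Delta+V$, with the sign convention $\Delta=-\sum_j\partial_j^2$. The essential spectrum of $L$ is $[0,\infty)$, and the rest of the spectrum is a finite or infinite sequence of negative eigenvalues. We write $N_L(E)$ for the number of these, with multiplicity, that are less than $-E$.

The growth of $N_L(E)$ as $E\downarrow0$ is governed by the tail of $V$, and decay like $r^{-2}$, where $r=|x|$, is the dividing case; see \cite[Section XIII.3]{RS}. Put
\[
\beta=\frac{d-2}{2}.
\]
Kirsch and Simon \cite{KS} proved that $N_L(E)$ grows logarithmically when $V\sim-cr^{-2}$ with $c>\beta^2$, and found the leading coefficient. Hassell and Marshall \cite{HM} allowed $c$ to depend on the direction $\omega=x/r$ and showed that the remainder is bounded.

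To state their result, let $P$ be a bounded real function on $S^{d-1}$, and list the eigenvalues of $\Delta_{S^{d-1}}+P$, with multiplicity, as $-\mu_1\le-\mu_2\le\cdots$. Let $m$ be the number of indices with $\mu_i>\beta^2$, and put $k_i=\sqrt{\mu_i-\beta^2}$ for $i\le m$.

\begin{theorem}[Hassell--Marshall]\label{main}
Let $V$ be bounded and measurable, with $V=r^{-2}(P(\omega)+t(r,\omega))$ for $r\ge1$. Suppose that for some $\epsilon>0$ one of the following holds as $r\to\infty$, uniformly in $\omega$:

(i) $t=O((\log r)^{-1-\epsilon})$, and no $\mu_i$ equals $\beta^2$;

(ii) $t=O((\log r)^{-2-\epsilon})$.

\noindent Then, as $E\downarrow0$,
\begin{equation}\label{count}
N_L(E)=\frac{\log(E^{-1})}{2\pi}\sum_{i=1}^m k_i+O(1).
\end{equation}
In particular, the discrete spectrum of $L$ is finite if $m=0$.
\end{theorem}

\begin{remark}
Neither hypothesis suffices with $\epsilon=0$; see Section~\ref{examples}. For (ii) this was already shown in \cite{HM}.
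\end{remark}

The only earlier proof of \eqref{count} that we know is the one in \cite{HM}. It introduces auxiliary operators with transmission conditions on a sphere, proves that they are self-adjoint, and describes their eigenfunctions by matching two angular expansions. It then counts zeros of solutions of the radial equations, using the Sturm theorems and a phase-plane argument. Our proof needs none of these steps. The related papers \cite{DT,RaS}, on discrete operators and on dipoles in graphene, adapt the method of Kirsch and Simon and determine the leading term.

Hassell and Marshall also located the individual eigenvalues when the tail is exactly homogeneous. They assumed that $d=3$, that $V$ is smooth, and that $\mu_1>1/4>\mu_2$. We prove their result in the following slightly more general form.

\begin{theorem}\label{main2}
Let $V$ be bounded and measurable, with $V=r^{-2}P(\omega)$ for $r\ge r_0$. Suppose that $m=1$, and put $\sigma=\exp(-2\pi/k_1)$. Let $-E_1\le-E_2\le\cdots$ be the negative eigenvalues of $L$, with orthonormal eigenfunctions $v_1,v_2,\dots$. Then $E_n/\sigma^n$ has a finite positive limit. Furthermore, for each $\delta>0$ there are $C_\pm>0$ such that
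\[
\int_{C_-\sigma^{-n/2}\le r\le C_+\sigma^{-n/2}}|v_n|^2\,dx\ge1-\delta
\qquad\text{for all }n\ge1.
\]
\end{theorem}

Theorem~\ref{main} is proved in Sections~\ref{forms} and~\ref{change}. In the variable $s=\log r$, the $i$th angular mode, for $i\le m$, gives the form $\int(|f'|^2-W|f|^2)\,ds$ on an interval of length $\frac12\log(E^{-1})+O(1)$. Here $W-k_i^2$ is bounded in $L^1$, uniformly in $E$. Replacing $W$ by a constant above or below it would spoil the remainder. Instead we take $\theta=k_i^{-1}\int W\,ds$ as the variable. This moves $W$ in front of the derivative term, where it can be replaced by $k_i^2$ at no further cost. What remains is to count sines and cosines on an interval.

For Theorem~\ref{main2} we lengthen test functions by inserting half a period of a sine wave. This shows that $\log(E_n/\sigma^n)$ is increasing up to summable errors. It is bounded by Theorem~\ref{main}, so it converges. This argument replaces the relative index theorem and the construction of approximate eigenfunctions in \cite{HM}.

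The ingredients have classical sources. The logarithmic variable and the radial majorant for $t$ are used in \cite{HM}. Bracketing in this problem goes back to \cite{KS}, and a cut at $r$ of order $E^{-1/2}$ appears in \cite{DT}. Part (b) of Lemma~\ref{stretch} is a version of a bound of Calogero \cite{Ca} (see \cite[(1.10)]{BC}), and part (a) is the companion upper bound; the substitution that proves both is of Liouville type. Modes with $\mu_i=\beta^2$ are handled by the simplest case of Bargmann's bound \cite{Ba}. The insertion of a half period is a variational form of the discrete scale invariance familiar from the Efimov effect. Our contribution is to combine these ideas into short proofs, and we prove every estimate that we use.

The last section gives two examples concerning the hypotheses of Theorem~\ref{main}.

\section{Auxiliary Forms}\label{forms}

For $u\in H^1(\R^d)$ put
\[
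Q_E(u)=\int_{\R^d}\big(|\nabla u|^2+(V+E)|u|^2\big)\,dx.
\]
We use the min-max principle \cite[Section XIII.1]{RS} in the following form, for $E>0$. If $Q_E$ is negative definite on a subspace of dimension $\nu$, then $N_L(E)\ge\nu$. If $Q_E(u)\ge0$ for all $u$ satisfying some $\nu$ linear conditions, then $N_L(E)\le\nu$.

Let $J_i\in H^1(S^{d-1})$ be orthonormal eigenfunctions of $\Delta_{S^{d-1}}+P$ for the eigenvalues $-\mu_i$, and put $a_i=\beta^2-\mu_i$. Thus $a_i=-k_i^2$ for $i\le m$, $a_i\ge0$ for $i>m$, and $a_i\to\infty$. Given $s_0\ge0$, let $B$ be the ball $r<e^{s_0}$, and outside $B$ write
\begin{equation}\label{expand}
u=r^{-\beta}\sum_i f_i(s)J_i(\omega),\qquad s=\log r.
\end{equation}
After integration over the sphere, $r^{-2}|u|^2dx$ becomes $\sum_i|f_i|^2ds$ and $|\partial_ru|^2dx$ becomes $\sum_i|f_i'-\beta f_i|^2ds$. In particular $f_i\in H^1(s_0,\infty)$, so
\[
\int_{s_0}^\infty|f_i'-\beta f_i|^2\,ds
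=\int_{s_0}^\infty\big(|f_i'|^2+\beta^2|f_i|^2\big)\,ds+\beta|f_i(s_0)|^2.
\]
The angular derivatives and $P$ together contribute $-\sum_i\mu_i|f_i|^2ds$. Hence
\begin{multline}\label{identity}
Q_E(u)=\int_B\big(|\nabla u|^2+(V+E)|u|^2\big)\,dx+\beta\sum_i|f_i(s_0)|^2\\
+\sum_i\int_{s_0}^\infty\big(|f_i'|^2+(a_i+Ee^{2s})|f_i|^2\big)\,ds
+\int_{\R^d\setminus B}t\,r^{-2}|u|^2\,dx.
\end{multline}

Let $T(s)=Cs^{-1-\epsilon}$ in case (i) and $T(s)=Cs^{-2-\epsilon}$ in case (ii). Fix $C$, and then $s_0\ge1$, so large that for $s\ge s_0$
\begin{equation}\label{choice}
|t(e^s,\omega)|\le T(s),\qquad T(s)\le|a_i|/3\quad\text{whenever }a_i\ne0.
\end{equation}
In case (ii) we also require $\int_{s_0}^\infty sT\,ds\le1$. These choices do not depend on $E$, and in both cases $\int_{s_0}^\infty T\,ds<\infty$. Define
\[
q_i^\pm(f)=\int_{s_0}^\infty\big(|f'|^2+(a_i\pm T+Ee^{2s})|f|^2\big)\,ds.
\]
Since $\beta\ge0$, the identity \eqref{identity} gives
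\begin{align}
Q_E(u)&\ge\int_B\big(|\nabla u|^2-\|V\|_\infty|u|^2\big)\,dx+\sum_iq_i^-(f_i)
&&\text{for all }u,\label{below}\\
Q_E(u)&\le\sum_iq_i^+(f_i)&&\text{if }u=0\text{ on }B.\label{above}
\end{align}

\section{A Change of Variable}\label{change}

\begin{lemma}\label{stretch}
Let $W$ be continuous and positive on a compact interval $I$, let $k>0$, and put
\[
\Theta=\frac1k\int_IW\,ds,\qquad q(f)=\int_I\big(|f'|^2-W|f|^2\big)\,ds.
\]

(a) If $W\ge k^2$, then $q\ge0$ on a subspace of $H^1(I)$ of codimension at most $\Theta/\pi+1$.

(b) If $W\le k^2$, then $q$ is negative definite on a subspace of $H_0^1(I)$ of dimension at least $\Theta/\pi-1$.
\end{lemma}

\begin{proof}
Map $I$ onto $[0,\Theta]$ by $d\theta=k^{-1}W\,ds$, and write $f(s)=g(\theta)$. Then
\[
q(f)=k\int_0^\Theta\Big(\frac{W}{k^2}\,|g'|^2-|g|^2\Big)\,d\theta.
\]
In case (a) this is at least $k\int_0^\Theta(|g'|^2-|g|^2)\,d\theta$, which is nonnegative when $g$ is orthogonal to $\cos(j\pi\theta/\Theta)$ for all integers $0\le j<\Theta/\pi$. In case (b) it is at most the same integral, which is negative definite on the span of the functions $\sin(j\pi\theta/\Theta)$ with $1\le j<\Theta/\pi$.
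\end{proof}

We now prove Theorem~\ref{main}. Take $E$ so small that the numbers $b$ below exceed $s_0$.

\medskip
\emph{Proof of the lower bound.} For $i\le m$, define $b$ by $Ee^{2b}=k_i^2/3$, and put $W=k_i^2-T-Ee^{2s}$ on $[s_0,b]$. Then $0<W\le k_i^2$ by \eqref{choice}. Since $T$ is integrable and $\int_{s_0}^bEe^{2s}ds\le k_i^2/6$, Lemma~\ref{stretch}(b) applies with
\[
\Theta=k_ib+O(1)=\tfrac12k_i\log(E^{-1})+O(1).
\]
Choose each $f_i$, $i\le m$, in the subspace that it provides, extended by zero. Put $f_i=0$ for $i>m$ and $u=0$ on $B$. By \eqref{above}, $Q_E$ is negative definite on the resulting space of functions $u$, whose dimension is at least the right side of \eqref{count}.

\medskip
\emph{Proof of the upper bound.} We impose linear conditions on $u$ that make every term on the right of \eqref{below} nonnegative.

For the integral over $B$, require $u|_B$ to be orthogonal to the finitely many Neumann eigenfunctions of $B$ with eigenvalue less than $\|V\|_\infty$.

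If $a_i>0$, then $q_i^-\ge0$ by \eqref{choice}, and no condition is needed.

If $a_i=0$, which happens only in case (ii) and for finitely many $i$, require $f_i(s_0)=0$. Then $|f_i(s)|^2\le s\int_{s_0}^\infty|f_i'|^2$ by the Cauchy--Schwarz inequality. Since $\int_{s_0}^\infty sT\,ds\le1$, this gives $q_i^-(f_i)\ge0$.

If $a_i=-k_i^2$, define $b$ by $Ee^{2b}=2k_i^2$. The integrand of $q_i^-$ is nonnegative for $s\ge b$, so
\[
q_i^-(f_i)\ge\int_{s_0}^b\big(|f_i'|^2-(k_i^2+T)|f_i|^2\big)\,ds.
\]
By Lemma~\ref{stretch}(a), at most $\Theta/\pi+1$ conditions make this nonnegative, and again $\Theta=k_ib+O(1)=\frac12k_i\log(E^{-1})+O(1)$.

The total number of conditions is at most the right side of \eqref{count}. This proves Theorem~\ref{main}.\qed

\section{Preliminaries to the proof of Theorem~\ref{main2}}

After a dilation we may assume that $r_0=1$, and use \eqref{identity} with $s_0=0$ and $t=0$. Write $k=k_1$ and $f=f_1$. Let $\Pi$ be the orthogonal projection in $L^2(\R^d)$ given by $\Pi u=r^{-\beta}f(s)J_1(\omega)$ for $r>1$ and $\Pi u=0$ for $r<1$, and let $\Pi^\perp=1-\Pi$. Then \eqref{identity} reads
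\begin{equation}\label{split}
Q_E(u)=\int_0^\infty\big(|f'|^2+(Ee^{2s}-k^2)|f|^2\big)\,ds+E\|\Pi^\perp u\|^2+F(u),
\end{equation}
where $F(u)$ does not depend on $E$, and depends on $f$ only through $f(0)$.

By Theorem~\ref{main}, $L$ has infinitely many negative eigenvalues. Let $U_n$ be the span of $v_1,\dots,v_n$.

\begin{lemma}\label{insert}
Let $0<E<k^2$ and $E'=E\exp(-2\pi/\sqrt{k^2-E})$. If
\[
Q_E(u)\le(E-E')\|\Pi^\perp u\|^2\qquad\text{for all }u\in U_n,
\]
then $E_{n+1}\ge E'$.
\end{lemma}

\begin{proof}
Put $\kappa=\sqrt{k^2-E}$ and $p=\pi/\kappa$, so that $E'e^{2p}=E$. Given $u\in U_n$ and $c\in\C$, form $\tilde u$ by keeping $\Pi^\perp u$ and replacing $f$ by
\[
\tilde f(s)=
\begin{cases}
f(0)\cos\kappa s+c\sin\kappa s,&0\le s\le p,\\
-f(s-p),&s\ge p.
\end{cases}
\]
The two pieces agree at $p$ and $\tilde f(0)=f(0)$. Hence $\tilde u\in H^1(\R^d)$ and $F(\tilde u)=F(u)$. The linear map $(u,c)\mapsto\tilde u$ is injective, so its range has dimension $n+1$.

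Consider the integral in \eqref{split} for $\tilde f$ and $E'$. The part over $[p,\infty)$ equals the whole integral for $f$ and $E$. On $[0,p]$ we have $E'e^{2s}\le E$, so that part is at most
\[
\int_0^p\big(|\tilde f'|^2-\kappa^2|\tilde f|^2\big)\,ds=0.
\]
Therefore $Q_{E'}(\tilde u)\le Q_E(u)-(E-E')\|\Pi^\perp u\|^2\le0$. By the min-max principle, $L$ has at least $n+1$ eigenvalues in $(-\infty,-E']$.
\end{proof}

\section{Proof of Theorem~\ref{main2}}

Put $x_n=\log(E_n/\sigma^n)$. Since $N_L(E_n)<n\le N_L(E_n/2)$, Theorem~\ref{main} shows that $x_n$ is bounded. In particular $\sum E_n<\infty$. As $Q_{E_n}\le0$ on $U_n$, Lemma~\ref{insert} with $E=E_n$ gives, for large $n$,
\[
x_{n+1}-x_n\ge\frac{2\pi}{k}-\frac{2\pi}{\sqrt{k^2-E_n}}\ge-C_1E_n
\]
with a constant $C_1$. Thus $x_n+C_1\sum_{j<n}E_j$ is bounded and eventually nondecreasing, and so $x_n$ converges. This proves the first assertion.

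Next we show that $\|\Pi^\perp v_n\|\to0$. Otherwise $\|\Pi^\perp v_n\|\ge\gamma>0$ along a subsequence, to which we restrict $n$. Fix $\eta>0$ so small that $\eta'=2\eta/\gamma^2$ satisfies
\[
1+\eta+\eta'<\sigma^{-1},\qquad\eta'<1-\sigma,
\]
and take $E=(1+\eta)E_n$. For $u=w+cv_n$ with $w\in U_{n-1}$, we have $\gamma|c|\le\|\Pi^\perp u\|+\|w\|$, and hence
\begin{align*}
Q_E(u)&\le(E-E_{n-1})\|w\|^2+\eta E_n|c|^2\\
&\le(E+\eta'E_n-E_{n-1})\|w\|^2+\eta'E_n\|\Pi^\perp u\|^2.
\end{align*}
Now $E_{n-1}/E_n\to\sigma^{-1}$ and $E'/E\to\sigma$. So for large $n$ the first coefficient is negative and the second is less than $E-E'$. Lemma~\ref{insert} then gives $E_{n+1}/E_n\ge E'/E_n\to(1+\eta)\sigma$, which contradicts the first assertion.

It remains to locate $\Pi v_n$. The coefficient $f$ of $v_n$ satisfies $f''=(E_ne^{2s}-k^2)f$ for $s>0$, and $e^sf\in L^2(0,\infty)$. In the variable $z=\sqrt{E_n}\,r$ this is the modified Bessel equation of order $ik$. Its solutions that lie in $L^2(z\,dz)$ near infinity are the multiples of $K_{ik}(z)$, and $\int_0^\infty|K_{ik}|^2z\,dz<\infty$; see \cite[Sections 9.6--9.7]{AS}. Choose $0<z_-<z_+$ so that $[z_-,z_+]$ carries at least the fraction $1-\delta/2$ of this integral. Once $\sqrt{E_n}\le z_-$, the annulus $z_-\le\sqrt{E_n}\,r\le z_+$ carries at least the same fraction of $\|\Pi v_n\|^2$.

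Since $\|\Pi^\perp v_n\|\to0$, this annulus carries at least $1-\delta$ of the mass of $v_n$ for large $n$. Its radii are comparable to $\sigma^{-n/2}$, which gives the constants $C_\pm$. Decreasing $C_-$ and increasing $C_+$ takes care of the finitely many remaining $n$.\qed

\section{Examples}\label{examples}

Let $V=0$ for $r<e$ and $V=-r^{-2}(\beta^2+w(\log r))$ for $r\ge e$. If $u$ is the radial function $r^{-\beta}f(\log r)J_1$, with $f$ compactly supported in $[1,\infty)$ and $f(1)=0$, then
\[
Q_E(u)=\int_1^\infty\big(|f'|^2+(Ee^{2s}-w)|f|^2\big)\,ds.
\]

The first example is classical in oscillation theory \cite{Hi}. Take $w=cs^{-2}$ with $c>1/4$. Then $P=-\beta^2$, $m=0$ and $t=O((\log r)^{-2})$. The substitution $f=s^{1/2}g(y)$, $y=\log s$, gives
\[
Q_0(u)=\int_0^\infty\big(|g'|^2-(c-\tfrac14)|g|^2\big)\,dy,
\]
which is negative definite on subspaces of arbitrarily large dimension. So $L$ has infinitely many negative eigenvalues, and (ii) does not suffice with $\epsilon=0$.

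For the second example take $w=k^2+c/s$ with $0<k<1$ and $c>1$. Then $m=1$, $k_1=k$, no $\mu_i$ equals $\beta^2$, and $t=O((\log r)^{-1})$. Let $E=2^{-M}\exp(-2^{M+1})$ with $M$ a positive integer. On the interval $[2^j,2^{j+1}]$, $0\le j<M$, we have $w-Ee^{2s}\ge k^2+(c-1)2^{-j-1}$. Sine functions on this interval therefore span a space on which $Q_E$ is negative definite, of dimension at least
\[
\frac{2^j}{\pi}\sqrt{k^2+(c-1)2^{-j-1}}-1
=\frac{2^jk}{\pi}+\frac{c-1}{4\pi k}-1+O(2^{-j}).
\]
Summing over $j$, we find
\[
N_L(E)-\frac{k}{2\pi}\log(E^{-1})
\ge\Big(\frac{c-1}{4\pi k}-1-\frac{k\log2}{2\pi}\Big)M+O(1).
\]
For large $c$ this tends to infinity with $M$. Thus (i) does not suffice with $\epsilon=0$ either.

\end{document}
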